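\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\co}{\mathcal{O}_K}
\newcommand{\eps}{\varepsilon}
\newcommand{\NK}{\mathcal{N}_K}

\begin{document}

\title{Sums of two units without the Subspace Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $K$ of degree $d$, write $\NK$ for the set of positive
integers which are sums of two units of $K$. Tinkov\'a, Visser and Yatsyna
bounded $|\NK|$ exponentially in $d$ when $K$ has no real quadratic subfield,
by means of the Amoroso--Viada theorem on unit equations in three unknowns.
We give a short direct proof, with a smaller bound. It uses neither the
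Subspace Theorem nor any result on small points of surfaces in tori.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $\co^\times$ its group of units. This paper is
concerned with the set $\NK$ of positive integers $n$ for which
\begin{equation}\label{eq:main}
  \eps+\delta=n
\end{equation}
can be solved with $\eps,\delta\in\co^\times$. This set has density zero by
work of Jarden--Narkiewicz \cite{JN}. Traces of units show that it is infinite
as soon as $K$ has a real quadratic subfield. For all other fields,
Tinkov\'a--Visser--Yatsyna \cite[Theorem~1.1]{TVY} proved that
\begin{equation}\label{eq:TVY}
  |\NK|\le d\cdot 24^{324(2d+2)}+2, \qquad d=[K:\Q].
\end{equation}
Finiteness alone also follows from an ineffective theorem of
Brindza--Gy\H{o}ry \cite{BrG} (see \cite[Section~2]{Z}). More recently,
Visser--Ziegler \cite{VZ} and Ziegler \cite{Z} used linear forms in logarithms
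to bound $n$ effectively unless $\eps$ and $\delta$ are conjugate. This covers
fields of odd degree, but not all fields.

Our aim is to give a simpler proof of \eqref{eq:TVY}, in the following form.

\begin{theorem}\label{thm:main}
Suppose that the number field $K$ has degree $d$ and no real quadratic
subfield. Then $|\NK|\le d\cdot2^{40d+10000}$, and $\NK\subseteq\{1,2\}$ if
$d\le2$. In particular, \eqref{eq:TVY} holds.
\end{theorem}

\subsection{Comparison with the earlier proof}
As in \cite{TVY}, we subtract a conjugate of \eqref{eq:main} to obtain a
vanishing sum of four units, from which $n$ is recovered by taking a norm. At
that point \cite{TVY} quotes the bound of Amoroso--Viada \cite{AV}, and all the
difficulty lies in this bound. It refines the theorem of
Evertse--Schlickewei--Schmidt \cite{ESS} and has two deep ingredients. Large
solutions are counted by the quantitative absolute Subspace Theorem \cite{ES},
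whose proof takes about a hundred pages and depends on an explicit form of
Faltings' product theorem. Small solutions are counted by an effective
Bogomolov theorem for tori.

We use neither ingredient. Small solutions need not be counted, since they
give $n<1000$. For large solutions we use a dichotomy, Lemma~\ref{lem:type},
which writes down explicitly the hyperplanes needed in Roth's method. It
replaces Davenport's lemma, the passage to exterior powers and the analysis of
exceptional subspaces, and it is the step we believe to be new. Our text is
longer than the one-page deduction in \cite{TVY}, because we prove the estimate
that is quoted there, but the proof as a whole is far shorter. It relies on
Siegel's lemma, the classical Roth lemma and, only for counting points on a
line, the Beukers--Schlickewei bound in two unknowns.

The other ideas are borrowed. The auxiliary polynomial and the reduction of its
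non-vanishing to Roth's lemma are due to Roth \cite{Roth} and Schmidt
\cite{S67,S80}. Twisted heights over $\Qb$ are used in \cite{RT,ES}. Grouping
solutions by direction and applying a determinant gap principle are standard
(e.g.\ see \cite{BS,ESS}).

\medskip
Section~\ref{sec:prelim} states the results we quote.
Section~\ref{sec:relations} proves the dichotomy, and Section~\ref{sec:aux}
rules out long sequences of solutions with rapidly growing heights.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:finite}, and
Section~\ref{sec:problems} lists two questions.

\section{Heights and auxiliary results}\label{sec:prelim}

Sums over $v$ run over the places of a number field $L$ containing all the
numbers involved. For $v$ above $p\le\infty$, we normalise $|\cdot|_v$ to
restrict to $|\cdot|_p^{[L_v:\Q_p]/[L:\Q]}$ on $\Q$. The product formula then
holds, and our sums do not change when $L$ is enlarged. The height of a nonzero
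vector $a$ is $h(a)=\sum_v\log\max_i|a_i|_v$, and that of a number $\alpha$ is
$h(\alpha)=h(1,\alpha)$. Products $ab$ and quotients $a/b$ of vectors are taken
coordinatewise, while $a\cdot b=\sum a_ib_i$. For nonzero entries we have
\[
  h(ab)\le h(a)+h(b),\qquad
  h(1,\alpha_1,\dots,\alpha_m)\le\sum_ih(\alpha_i)
  =\frac12\sum_{i,v}\bigl|\log|\alpha_i|_v\bigr|.
\]
Deleting a coordinate does not increase the height. If the vector has $m+1$
coordinates with sum zero, the height drops by at most $\log m$.

Throughout the paper we fix the absolute constants
\[
  N=10^4,\qquad \omega=(2N)^{-2^{N-1}},\qquad C=\omega^{-2}.
\]

\begin{lemma}[Siegel's lemma]\label{lem:siegel}\leavevmode
\begin{enumerate}
\item A system of at most $3E/4$ homogeneous linear equations in $E$ unknowns,
with integer coefficients of absolute value at most $B\ge1$, has a nonzero
integer solution with entries of absolute value at most $(EB)^3$.
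\item For nonzero $a\in\Qb^3$, the plane $a\cdot y=0$ in $\Qb^3$ has a basis
$y,y'$ with $h(y)+h(y')\le h(a)+3$.
\end{enumerate}
\end{lemma}

Part (1) is the pigeonhole principle \cite[Lemma~2.9.1]{BG}. Part (2) is the
two-dimensional case of Roy--Thunder \cite[Theorem~2.2]{RT}, with the constant
rounded up after passing from Euclidean to maximum norms.

\begin{lemma}[Roth's lemma, {\cite[Lemma~6.3.7]{BG}}]\label{lem:roth}
Let $F\in\Z[X_1,\dots,X_N]$ be nonzero, of degree at most $r_j$ in $X_j$, where
the positive integers $r_j$ satisfy $r_{j+1}\le\omega r_j$. Write $h(F)$ for
the height of its vector of coefficients. If $\xi\in\Qb^N$ satisfies
\[
  r_jh(\xi_j)\ge\omega^{-1}\bigl(h(F)+4Nr_1\bigr)\qquad(1\le j\le N),
\]
then $F(\xi+t)$ contains a monomial $t_1^{m_1}\cdots t_N^{m_N}$ with
$\sum_jm_j/r_j\le1$.
\end{lemma}

\begin{lemma}[Beukers--Schlickewei {\cite[Theorem~1.1]{BS}}]\label{lem:BS}
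Let $a,b\in\Qb^\times$. A finitely generated subgroup of $(\Qb^\times)^2$ of
rank at most $\rho$ contains at most $2^{8\rho+16}$ pairs $(X,Y)$ with
$aX+bY=1$.
\end{lemma}

The bound in \cite{BS} is $2^{8\rho+8}$ for $a=b=1$, and we have adjoined
$(a,b)$ to the group.

\section{Linear relations}\label{sec:relations}

From now on, a \emph{solution} is a vector
$x=(x_0,x_1,x_2,x_3)\in(\Qb^\times)^4$ such that
\[
  x_0=1,\qquad x_0+x_1+x_2+x_3=0,\qquad x_i+x_k\ne0\ \text{ for } i\ne k.
\]
A \emph{relation} of $x$ is a vector $y\in\Qb^4$ with $y\cdot x=0$. The constant
vectors are always relations.

\begin{lemma}\label{lem:three}
A nonconstant relation $y$ of a solution $x$ has a coordinate $y_a$ which
differs from the other three. Thus all three coefficients in
$\sum_{i\ne a}(y_i-y_a)x_i=0$ are nonzero.
\end{lemma}

\begin{proof}
Otherwise $y_i=y_k\ne y_l=y_m$ for some ordering of the indices. This gives
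$(y_i-y_l)(x_i+x_k)=0$, which is impossible.
\end{proof}

Let $I\subseteq\{0,1,2,3\}$ have $q+1$ elements, where $q\in\{2,3\}$. There are
five such sets, and for each of them $x_I=(x_i)_{i\in I}$ satisfies
\begin{equation}\label{eq:xI}
  h(x_I)\ge h(x)-\log3.
\end{equation}
Let $U_I$ be the $q$-dimensional quotient of $\Qb^I$ by the constant vectors.
For nonzero $c\in U_I$ put
\[
  \|c\|_{x,v}=\max_{i,k\in I}|(c_i-c_k)x_ix_k|_v,\qquad
  h_x(c)=\sum_v\log\|c\|_{x,v}.
\]
We call $c$ \emph{short} if $h_x(c)\le(1-1/q-0.08)h(x)$. We say that $x$ has
\emph{type $I$} if there is $z\in(\Qb^\times)^I$ with $\sum z_i=0$ such that
\begin{enumerate}
\item[(a)] $h(z_l/z_k)\ge h(x)/10$ for some distinct $k,l\in I$, and
\item[(b)] the hyperplane $T=\{c\in U_I: z\cdot c=0\}$ has a basis of short
vectors.
\end{enumerate}

\begin{lemma}\label{lem:type}
Every solution $x$ with $h(x)\ge10^4$ has at least one of the five types.
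\end{lemma}

\begin{proof}
Put $H=h(x)$. By Lemma~\ref{lem:siegel}(2), there are independent relations
$y,y'$ with $y_0=y_0'=0$ and $h(y)+h(y')\le H+3$. No nontrivial combination of
them is constant. We may assume that $h(y)\le h(y')$.

\begin{itemize}
\item \textbf{Case 1: $h(y)\le5H/12$.} Take $a$ from Lemma~\ref{lem:three}, and
let $I=\{i,k,l\}$ consist of the other indices, so that $q=2$. Put
$b=(y_i-y_a,\,y_k-y_a,\,y_l-y_a)$ and $z=bx_I$. The coordinates of $z$ are
nonzero with sum zero, and $h(b)\le h(y)+\log2\le0.42H$. As $1/b$ is
proportional to $(b_kb_l,b_lb_i,b_ib_k)$, we have $h(x_I)\le h(z)+2h(b)$.
Together with \eqref{eq:xI}, this gives (a):
\[
  h(z_l/z_k)\ge h(z)-\log2\ge0.16H-\log6\ge H/10.
\]
The line $T$ is spanned by the vector $c$ defined by
\[
  c_k-c_l=z_i,\qquad c_l-c_i=z_k,\qquad c_i-c_k=z_l.
\]
We have $(c_k-c_l)x_kx_l=b_i\,x_ix_kx_l$, and similarly for the other two
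pairs. Hence $h_x(c)=h(b)\le0.42H$, which is (b).

\item \textbf{Case 2: $h(y)>5H/12$.} Now $h(y)$ and $h(y')$ are both at most
$7H/12+3$. Take $I=\{0,1,2,3\}$ and $z=x$, so that $q=3$. Condition (a) follows
from $H\le h(x_1)+h(x_2)+h(x_3)$. The vector
\[
  c=\bigl(0,\ x_2x_3(y_3-y_2),\ x_3x_1(y_1-y_3),\ x_1x_2(y_2-y_1)\bigr)
\]
satisfies $x\cdot c=0$, and for $\{i,k,l,m\}=I$ we have
\begin{equation}\label{eq:dual}
  (c_i-c_k)x_ix_k=\pm\, x_0x_1x_2x_3\,(y_l-y_m).
\end{equation}
Indeed, this is clear if $0\in\{i,k\}$. From $\sum_ix_i(y_3-y_i)=0$ we get
$c_1-c_2=x_0x_3(y_0-y_3)$, and the two remaining pairs follow by cyclic
symmetry. Therefore
\[
  h_x(c)\le h(y)+\log2\le7H/12+4\le(2/3-0.08)H.
\]
In the same way $y'$ gives a short vector $c'\in T$. The map $y\mapsto c$ is
linear, and by \eqref{eq:dual} it kills only constant relations. So $c,c'$ form
a basis of $T$. \qedhere
\end{itemize}
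\end{proof}

\section{The auxiliary polynomial}\label{sec:aux}

The \emph{direction} of a solution $x$ of positive height is the real vector
\[
  \lambda(x)=\bigl(\log|x_i|_v/h(x)\bigr)_{i,v}.
\]
In the norm $\|\lambda\|=\sum_{i,v}|\lambda_{iv}|$ we have
$\|\lambda(x)\|=2\sum_{i=1}^3h(x_i)/h(x)\le6$. Two solutions are \emph{close} if
their directions are at distance at most $0.01$.

\begin{prop}\label{prop:roth}
There are no pairwise close solutions $x^{(1)},\dots,x^{(N)}$ of a common type
$I$ whose heights $h_j=h(x^{(j)})$ satisfy $h_1\ge C$ and $h_{j+1}\ge Ch_j$ for
$1\le j<N$.
\end{prop}

\begin{proof}
Suppose that such solutions exist. Fix their hyperplanes $T_j\subset U_I$ and a
short basis of each. Let $D\to\infty$ with all these data fixed, and put
$r_j=\lceil D/h_j\rceil$ and $R=r_1+\dots+r_N$. Then $r_jh_j=(1+o(1))D$, and for
large $D$
\begin{equation}\label{eq:degrees}
  r_{j+1}\le\omega r_j,\qquad R\le2r_1\le4D/C.
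\end{equation}

\smallskip\noindent\textbf{Step 1: Construction.}
We consider polynomials in $(c^{(1)},\dots,c^{(N)})\in U_I^N$ which are
homogeneous of degree $r_j$ in $c^{(j)}$. They form a space of dimension
$E\le\prod(r_j+1)^2=e^{o(R)}$. A choice of \emph{base} $i\in I$ in the $j$th
factor gives the coordinates
\[
  X_{jk}=c^{(j)}_k-c^{(j)}_i\qquad(k\in I\setminus\{i\}).
\]
A change of bases preserves integrality of the coefficients. It multiplies the
\emph{length}, the sum of their absolute values, by at most $2^R$.

When all factors have the same base $i$, call a monomial
$\prod X_{jk}^{\alpha_{jk}}$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
  \Bigl|\frac1N\sum_{j=1}^N\frac{\alpha_{jk}}{r_j}-\frac1q\Bigr|\le0.01
  \qquad\text{for all }k\in I\setminus\{i\}.
\end{equation}
For a uniformly random monomial and fixed $k$, the $N$ quantities
$\alpha_{jk}/r_j$ are independent with mean $1/q$. Their variances tend to the
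variance $V$ of a barycentric coordinate on a segment or a triangle, so
$V=1/12$ if $q=2$ and $V=1/18$ if $q=3$. Since $0.01^2N=1$, Chebyshev's
inequality shows that at most $(V+o(1))E$ monomials violate
\eqref{eq:balanced} for a given pair $(i,k)$. There are $6$ such pairs if $q=2$
and $12$ if $q=3$.

Thus the requirement that only balanced monomials occur, for every common base
$i$, amounts to at most $(2/3+o(1))E$ linear equations, with integer
coefficients bounded by $2^R$. For large $D$, Lemma~\ref{lem:siegel}(1) gives a
nonzero integral polynomial $P$ meeting this requirement. For any choice of
bases, its length is at most $E^42^{4R}\le e^{3R}$.

\smallskip\noindent\textbf{Step 2: Non-vanishing.}
In the $j$th factor take $k,l$ from condition (a), and choose a base different
from both. Write $X_j=X_{jk}$ and $Y_j=X_{jl}$, and let $Z_j$ be the third
coordinate (omitted if $q=2$). Then $T_j$ is the kernel of a form
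\[
  t_j=X_j-\xi_jY_j-\zeta_jZ_j,\qquad h(\xi_j)\ge h_j/10.
\]
Write $P=\sum_\beta Z^\beta P_\beta(X,Y)$, and choose $\beta$ of least total
degree with $P_\beta\ne0$. By minimality, the coefficient of $Z^\beta$ in the
coordinates $(t,Y,Z)$ is $P_\beta(t+\xi Y,Y)$. As $P_\beta$ is homogeneous in
each pair $(X_j,Y_j)$, the polynomial $F(X)=P_\beta(X,1,\dots,1)$ has the same
coefficients as $P_\beta$. So $F\ne0$ and $h(F)\le3R$. By \eqref{eq:degrees},
\[
  \omega^{-1}\bigl(h(F)+4Nr_1\bigr)\le(12+8N)\,\omega D\le D/10\le r_jh(\xi_j).
\]
Lemma~\ref{lem:roth} now shows that, in the coordinates $(t,Y,Z)$, some monomial
of $P$ has degrees $m_j$ in the $t_j$ with $\sum m_j/r_j\le1$.

Let $e_j\in U_I$ be the class of the $k$th unit vector, so that $X_j=1$ and
$Y_j=Z_j=0$ at $e_j$. Directly from the definition, $h_{x^{(j)}}(e_j)\le h_j$.
We pass to the basis of the $j$th factor formed by $e_j$ and the short basis of
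$T_j$. The coordinate along $e_j$ is $t_j$, and the other coordinates arise
from $Y_j,Z_j$ by an invertible linear substitution. Hence in these new
coordinates $P$ still has a coefficient $\Phi\ne0$ at a monomial of degree
$m_j$ in each $t_j$.

List the $j$th basis as $w_{j1},\dots,w_{jr_j}$, each vector appearing as often
as its coordinate does in this monomial. The list has $m_j$ entries equal to
$e_j$, and the others are short. Therefore
\begin{equation}\label{eq:A}
  A:=\frac1{ND}\sum_{j,s}h_{x^{(j)}}(w_{js})
  \le1-\frac1q-0.08+\frac1N+o(1).
\end{equation}

\smallskip\noindent\textbf{Step 3: The product formula.}
Put $\lambda^{(j)}=\lambda(x^{(j)})$ and $\lambda=\lambda^{(1)}$. Given a place
$v$, choose $i=i(v)\in I$ with $\lambda_{iv}$ maximal, and expand $P$ with base
$i$ in every factor. Below, $k$ runs over $I\setminus\{i\}$.

A monomial $\prod X_{jk}^{\alpha_{jk}}$ is a product of $R$ linear forms, each
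having at most three terms in the new coordinates. So it contributes to $\Phi$
at most $3^R$ products $\prod_{j,s}X_{j,k(j,s)}(w_{js})$, in each of which
$X_{jk}$ is used $\alpha_{jk}$ times. Altogether $\Phi$ is a signed sum of at
most $e^{3R}3^R\le e^{5R}$ such products. By definition,
\[
  \log|X_{jk}(w)|_v\le\log\|w\|_{x^{(j)},v}
  -h_j\bigl(\lambda^{(j)}_{iv}+\lambda^{(j)}_{kv}\bigr).
\]
Considering the largest product, we find a balanced exponent $\alpha=\alpha(v)$
with
\[
  \log|\Phi|_v\le5R\kappa_v+\sum_{j,s}\log\|w_{js}\|_{x^{(j)},v}
  -\sum_{j,k}\alpha_{jk}h_j\bigl(\lambda^{(j)}_{iv}+\lambda^{(j)}_{kv}\bigr).
\]
Here $\kappa_v=[L_v:\mathbb R]/[L:\Q]$ at archimedean places and $\kappa_v=0$
elsewhere. Summing over $v$ and dividing by $ND$ gives
\begin{equation}\label{eq:product}
  0\le\frac{5R}{ND}+A-S+o(1),\qquad
  S:=\frac1N\sum_{v,j,k}\frac{\alpha_{jk}}{r_j}
  \bigl(\lambda^{(j)}_{iv}+\lambda^{(j)}_{kv}\bigr).
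\end{equation}

Each coordinate of $\lambda^{(j)}$ occurs in $S$ with a coefficient between $0$
and $1/N$. By closeness, replacing every $\lambda^{(j)}$ by $\lambda$ changes
$S$ by at most $0.01$. After that, replacing the averages in
\eqref{eq:balanced} by $1/q$ changes it by at most $0.01\|\lambda\|\le0.06$,
since the coefficient of $\lambda_{iv}$ remains $1$. The product formula for
each coordinate of $x^{(1)}$ evaluates the resulting sum:
\[
  \sum_v\Bigl(\lambda_{iv}+\frac1q\sum_k\lambda_{kv}\Bigr)
  =\Bigl(1-\frac1q\Bigr)\sum_v\lambda_{i(v)v}
  =\Bigl(1-\frac1q\Bigr)\frac{h(x^{(1)}_I)}{h_1}.
\]
By \eqref{eq:xI} we conclude that $S\ge1-1/q-0.071$. Also
$5R/(ND)\le0.001$ by \eqref{eq:degrees}. Now \eqref{eq:A} and
\eqref{eq:product} give
\[
  0\le0.001-0.08+0.0001+0.071+o(1),
\]
which is false for large $D$.
\end{proof}

\section{Finiteness of $\NK$}\label{sec:finite}

Let $\Gamma$ be a finitely generated subgroup of $\{1\}\times(\Qb^\times)^3$ of
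rank at most $\rho$. We first count solutions of nearly equal direction and
height.

\begin{lemma}\label{lem:gap}
Let $H\ge6$. A set of pairwise close solutions in $\Gamma$ with heights in
$[H,1.1H)$ has at most $2^{8\rho+16}$ elements.
\end{lemma}

\begin{proof}
If $x,x'$ belong to the set, then $x'/x$ is a relation of $x$, and
\[
  h(x'/x)\le\tfrac12\bigl\|h(x')\lambda(x')-h(x)\lambda(x)\bigr\|
  \le\tfrac12(0.011H+0.6H)<H/3.
\]
Suppose that three members $x,x',x''$ are linearly independent. Then $x$ is
proportional to the vector of signed maximal minors of the matrix with rows
$(1,1,1,1)$, $x'/x$ and $x''/x$. This gives $H\le h(x)\le2H/3+\log6$, contrary
to $H\ge6$.

So the set spans a space of dimension at most two, and its members share a
nonconstant relation. By Lemma~\ref{lem:three} they all satisfy one equation
$b_ix_i+b_kx_k+b_lx_l=0$ with nonzero coefficients. Lemma~\ref{lem:BS} leaves at
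most $2^{8\rho+16}$ values for the pair $(x_i/x_l,x_k/x_l)$. This pair
determines $x$, because the coordinates of $x$ sum to zero and $x_0=1$.
\end{proof}

\begin{prop}\label{prop:count}
At most $2^{20\rho+10039}$ solutions $x\in\Gamma$ have $h(x)\ge6$.
\end{prop}

\begin{proof}
The directions lie in the ball of radius $6$ of a normed space of dimension at
most $\rho$. Comparing volumes, a maximal $\frac1{200}$-separated subset of
this ball has at most $2401^\rho$ points. So the solutions fall into at most
$2^{12\rho}$ classes, each consisting of pairwise close solutions.

Cut $[6,\infty)$ into the intervals $[6\cdot1.1^m,\,6\cdot1.1^{m+1})$ for
$m\ge0$. Put $M=2^{N+7}$, so that $1.1^{M-1}\ge(2N)^{2^N}=C$. Suppose that the
heights in one class meet at least $5NM$ intervals. Choose a solution from the
$M$th, the $2M$th, \dots, the $5NM$th of these intervals. The first height is
at least $C$, and each later one is at least $C$ times its predecessor. By
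Lemma~\ref{lem:type}, some $N$ of these $5N$ solutions have a common type,
contradicting Proposition~\ref{prop:roth}.

Each class therefore meets fewer than $5NM<2^{10023}$ intervals.
By Lemma~\ref{lem:gap}, the number of solutions is at most
$2^{12\rho}\cdot2^{10023}\cdot2^{8\rho+16}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Regard $K$ as a subfield of $\Qb$, and let $n=\eps+\delta\in\NK$. If $\eps$ has
degree at most two, then $\Q(\eps)=\Q(\delta)$ is rational or imaginary
quadratic. In that case $\eps$ and $\delta$ are roots of unity, and $n\le2$.
This settles $d\le2$.

Now let $n\ge1000$. Then $\eps$ has at least three conjugates, so
$\sigma(\eps)\notin\{\eps,\delta\}$ for some embedding $\sigma\colon K\to\Qb$.
Consider
\[
  x=\Bigl(1,\ \frac\delta\eps,\ -\frac{\sigma(\eps)}\eps,\
  -\frac{\sigma(\delta)}\eps\Bigr).
\]
Its coordinates sum to zero. The sums $x_0+x_1$, $x_0+x_2$, $x_1+x_2$ are
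nonzero, and the other three sums of pairs are their negatives. Thus $x$ is a
solution. As $\eps$ is a unit,
\[
  n=|\mathrm N_{K/\Q}(1+x_1)|^{1/d}\le2e^{h(x_1)}\le2e^{h(x)}.
\]
Hence $x$ determines $n$, and $h(x)\ge\log500>6$. Moreover, $x$ lies in
\[
  \Gamma_\sigma=\bigl\{(1,\ u'/u,\ \pm\sigma(u)/u,\ \pm\sigma(u')/u):
  u,u'\in\co^\times\bigr\},
\]
a finitely generated group of rank at most $2d-2$. Applying
Proposition~\ref{prop:count} for each of the $d$ embeddings, we obtain
\[
  |\NK|\le999+d\cdot2^{40d+9999}\le d\cdot2^{40d+10000}.
\]
For $d\ge3$ we have $2^{40d+10000}\le2^{2592(d+1)}=16^{324(2d+2)}$, and
\eqref{eq:TVY} follows. \qed

\bigskip
\noindent\textbf{Remarks.}
\begin{itemize}
\item Lemmas~\ref{lem:BS} and~\ref{lem:gap} serve only the numerical bound. If
$\Gamma$ contained infinitely many solutions, their heights would tend to
infinity by Northcott's theorem. Infinitely many would be pairwise close and of
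one type, contradicting Proposition~\ref{prop:roth}. So the finiteness of $\NK$
uses no earlier theorem on unit equations.
\item The assumption on subfields is needed only in the first paragraph of the
last proof. For an arbitrary $K$, the bound $d\cdot2^{40d+10000}$ holds for the
number of elements of $\NK$ which are not sums of two units of a real quadratic
subfield.
\end{itemize}

\section{Further problems}\label{sec:problems}

Our argument leaves two questions from \cite{TVY} unanswered.
\begin{itemize}
\item Can $\NK$ be computed whenever it is finite? Proposition~\ref{prop:roth}
bounds no individual height. By \cite{VZ}, only conjugate pairs $\eps,\delta$
remain to be treated.
\item How fast can $|\NK|$ grow with $d$ when it is finite? In our proof the
exponential dependence has just two sources, the covering of the directions and
Lemma~\ref{lem:BS}.
\end{itemize}

\end{document}
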